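# The Fraser–Li conjecture for polyhedral hypersurfaces, and its failure in convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraser and Li conjectured that an embedded free boundary minimal hypersurface of the unit ball has first Steklov eigenvalue $1$. We prove this for all stationary polyhedral hypersurfaces, in every dimension, with no assumption on topology or symmetry. We also construct smooth convex domains of $\mathbb R^3$, with principal curvatures larger than $1$, that contain an embedded free boundary minimal annulus whose first Steklov eigenvalue is smaller than $1$.

## 1. Introduction

On a free boundary minimal hypersurface $\Sigma$ of the closed unit ball $\mathbb B^{n+1}$, the coordinate functions are Steklov eigenfunctions with eigenvalue $1$. This is the first nonzero Steklov eigenvalue $\sigma_1(\Sigma)$ exactly when the quadratic form
$$S(f)=\int_\Sigma|\nabla^\Sigma f|^2-\int_{\partial\Sigma}f^2$$
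has index one.

This form governs much of what is known about the Morse index. In [D], Devyver proved that the critical catenoid has index $4$. By comparing the second variation of area with $S$, he and Fraser showed there that non-flat hypersurfaces have index at least $n+2$, and that surfaces of index $4$ satisfy $\sigma_1=1$. Fraser and Li [FL] had predicted that embeddedness alone suffices for this last conclusion.

**Conjecture 1.1** (Fraser–Li). *Every compact, properly embedded free boundary minimal hypersurface of $\mathbb B^{n+1}$ satisfies $\sigma_1=1$.*

This is the free boundary counterpart of Yau's conjecture [Y] on minimal hypersurfaces of spheres. Following Choi and Wang [CW], Fraser and Li proved that $\sigma_1\ge 1/2$. Their bound holds in every convex domain whose boundary has principal curvatures at least $1$. In $\mathbb B^3$, the conjecture was recently proved for annuli by Parise and Zhu [PZ], and in genus zero by Chodosh and Gianocca [CG]; see also Zhao [Z]. These proofs use the topology of the surface in an essential way.

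Our main result has no restriction on dimension or topology. It concerns hypersurfaces made of flat pieces with positive multiplicities, balanced along their edges and orthogonal to the sphere (Definition 2.1).

**Theorem 1.2.** *Let $n\ge2$, and let $\Sigma$ be a stationary polyhedral hypersurface with free boundary in $\mathbb B^{n+1}$. Then $\sigma_1(\Sigma)=1$. That is, every Lipschitz function $f$ with $\int_{\partial\Sigma}f=0$ satisfies*
$$\int_\Sigma|\nabla^\Sigma f|^2\ge\int_{\partial\Sigma}f^2,$$
*and linear functions give equality.*

The case of cones yields the polyhedral form of Yau's conjecture.

**Corollary 1.3.** *Let $\Gamma\subset S^n$ be the link of a stationary polyhedral cone of dimension $n$ in $\mathbb R^{n+1}$. Then the first nonzero eigenvalue of $\Gamma$ equals its dimension $n-1$.*

The proof identifies $-S$, up to a positive constant, with a limit of mixed volumes in $\mathbb R^{n+2}$. Theorem 1.2 then follows from the Alexandrov–Fenchel inequality.

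One may hope to approach Conjecture 1.1 by replacing $1/2$ with $1$ in the theorem of Fraser and Li. Girouard and Hélière [GH] showed that this fails in curved ambient spaces. In convex domains of $\mathbb R^3$, it holds for flat surfaces by an inequality of Payne [P], and in the ball it holds in genus zero by [CG]. Our second result shows that it nevertheless fails in $\mathbb R^3$, already for annuli.

**Theorem 1.4.** *There are smooth convex bodies $\Omega\subset\mathbb R^3$, arbitrarily $C^\infty$-close to $\mathbb B^3$, such that all principal curvatures of $\partial\Omega$ are larger than $1$ and $\Omega$ contains a smooth, properly embedded free boundary minimal annulus with $\sigma_1<1$.*

**Remark 1.5.** These results fall short of Conjecture 1.1, which they neither prove nor disprove. In Theorem 1.2, flatness of the faces is needed for Lemma 3.1, and we know no substitute for that lemma on curved hypersurfaces.

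**Remark 1.6.** The spectral reading of the Alexandrov–Fenchel inequality goes back to Hilbert and Alexandrov. For geodesic nets in $S^2$, Corollary 1.3 is Minkowski's quadratic inequality, in the form used by Shenfeld and van Handel [SvH]. A discrete relative is due to Izmestiev [I], and an index-one statement for divergence-free tensors on $S^2$ is the key step of [CG]. In tropical geometry, the analogous property is the Hodge index theorem for fans; see [BH]. The main additional step here is the passage from cones to the ball, through the convex bodies of Section 4.

Section 2 fixes the setting. In Section 3 we attach a convex function to a polyhedral hypersurface, and in Section 4 we attach convex bodies to such functions. Theorem 1.2 and Corollary 1.3 are proved in Section 5. Section 6, which is independent of the others, contains the proof of Theorem 1.4.

## 2. Polyhedral hypersurfaces in the ball

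We write $\nabla$ and $D^2$ for the Euclidean gradient and Hessian. *Homogeneous* always means positively homogeneous of degree one.

**Definition 2.1.** Let $P_1,\dots,P_m$ be $n$-dimensional convex polyhedra in $\mathbb R^{n+1}$, possibly unbounded. Assume that each meets the open unit ball, and that any two intersect in a common proper face or not at all. Let $\theta_1,\dots,\theta_m>0$. The weighted union $\Sigma$ of the sets $F_i=P_i\cap\mathbb B^{n+1}$ is a *stationary polyhedral hypersurface with free boundary* if:

1. for every $(n-1)$-dimensional face $E$ meeting the open ball, $\sum_{P_i\supset E}\theta_i\eta_i=0$, where $\eta_i$ is the outer unit conormal of $P_i$ along $E$;
2. every $P_i$ that meets $S^n$ lies in a hyperplane through the origin.

It is a *cone* if every $P_i$ is a cone with vertex $0$.

Integrals over $\Sigma$ and over $\partial\Sigma=\Sigma\cap S^n$ carry the weights $\theta_i$. A unit normal to $P_i$ is denoted by $N_i$.

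There are many examples besides cones. Let $P=\{x:\langle a_j,x\rangle\le1\text{ for all }j\}$ be any polytope inside the open ball. The corner locus of $\max(1,\max_j\langle a_j,x\rangle)$, weighted by the length of the jump of the gradient, satisfies Definition 2.1 and contains $\partial P$.

Apply the divergence theorem on each $F_i$. The edge terms cancel by (1), and the conormal along $S^n$ is $x$ by (2). Hence, for every smooth vector field $Z$,
$$\int_\Sigma\operatorname{div}_\Sigma Z=\int_{\partial\Sigma}\langle Z,x\rangle.\tag{2.1}$$
Taking $Z=x$ gives $|\partial\Sigma|=n|\Sigma|>0$. For a linear function $\ell$, taking $Z=\nabla\ell$ and $Z=\ell\nabla\ell$ gives
$$\int_{\partial\Sigma}\ell=0,\qquad S(\ell)=0.\tag{2.2}$$

Let $\mathcal T$ be the space of smooth functions on $\mathbb R^{n+1}$ that are homogeneous on $\{|x|\ge1\}$. For $f\in\mathcal T$ we have $\langle\nabla f,x\rangle=f$ on $S^n$. So (2.1) with $Z=f\nabla f$ reads
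$$S(f)=-\int_\Sigma f\,\big(\operatorname{tr}D^2f-D^2f(N,N)\big).\tag{2.3}$$

**Lemma 2.2.** *Every Lipschitz function is a limit of elements of $\mathcal T$ for the seminorm $\big(\int_\Sigma|\nabla^\Sigma f|^2+\int_{\partial\Sigma}f^2\big)^{1/2}$.*

*Proof.* Extend $f$ to a Lipschitz function on $\mathbb R^{n+1}$. Its mollifications converge uniformly and have bounded gradients, so their tangential gradients converge weakly in $L^2(\Sigma)$ to $\nabla^\Sigma f$. By Mazur's lemma, suitable convex combinations converge strongly. We may therefore assume that $f$ is smooth.

Let $\chi$ be a smooth cutoff with $\chi=0$ on $[0,1-2\delta]$, $\chi=1$ on $[1-\delta,\infty)$ and $|\chi'|\le2/\delta$. Set
$$f_\delta(x)=f(x)+\chi(|x|)\big(|x|f(x/|x|)-f(x)\big).$$
Then $f_\delta\in\mathcal T$, and $f_\delta=f$ on $S^n$ and on $\{|x|\le1-2\delta\}$. In the shell between these sets the last bracket is $O(\delta)$, so $\nabla f_\delta$ is bounded there independently of $\delta$. The volume of $\Sigma$ in the shell tends to $0$. $\square$

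## 3. A convex potential

Let $\mathcal C$ be the set of convex functions $u:\mathbb R^{n+1}\to\mathbb R$ such that
$$u=\psi_u+c_u\quad\text{on }\{|x|\ge1\},$$
with $\psi_u$ homogeneous and $c_u$ constant. The function $\psi_u=\lim_{\lambda\to\infty}u(\lambda\,\cdot)/\lambda$ is convex, and $\mathcal C$ is a convex cone.

Consider the matrix-valued measure
$$M=\sum_i\theta_i\,N_i\otimes N_i\;\mathcal H^n|_{F_i}.$$
The next lemma is a version of Maxwell's classical lifting of balanced complexes.

**Lemma 3.1.** *There is $\varphi\in\mathcal C$ whose distributional Hessian equals $M$ in the open ball and gives no mass to $S^n$.*

*Proof.* Let $\zeta$ be a test function supported in the open ball, and let $a,b\in\mathbb R^{n+1}$. The field $\zeta(\langle N_i,a\rangle b-\langle N_i,b\rangle a)$ is tangent to $F_i$. The divergence theorem gives
$$\int_{F_i}\big(\langle N_i,a\rangle\partial_b\zeta-\langle N_i,b\rangle\partial_a\zeta\big)N_i=\sum_{E\subset P_i}\int_E\zeta\,\big(\langle N_i,a\rangle\langle\eta_i,b\rangle-\langle N_i,b\rangle\langle\eta_i,a\rangle\big)N_i .$$
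Each term is unchanged if $N_i$ is replaced by $-N_i$.

Fix $E$, and let $J$ be a rotation by $\pi/2$ of the plane orthogonal to $E$. In the terms belonging to $E$, we may take $N_i=J\eta_i$. The bracket on the right is then an area form of that plane evaluated on the projections of $a$ and $b$, so it does not depend on $i$. Multiply by $\theta_i$ and sum over $i$. Since $\sum\theta_iJ\eta_i=0$, the contribution of $E$ vanishes.

Thus $\partial_b(Ma)=\partial_a(Mb)$ in the open ball. By the Poincaré lemma for distributions, $M$ is the derivative of a vector field. As $M$ is symmetric, this field is a gradient. So $M=D^2\varphi$, and $\varphi$ is a convex function because $M\ge0$.

By (2), there is $r<1$ such that every face meeting the shell $\{r<|x|<1\}$ lies in a hyperplane through $0$. In this shell,
$$\nabla\big(\varphi-\langle x,\nabla\varphi\rangle\big)=-Mx=0.$$
Hence $\varphi=\psi+c$ there, with $\psi$ homogeneous and $c$ constant. Extend $\varphi$ by this formula to $\{|x|\geq 1\}$. By homogeneity the extension is locally convex, hence convex.

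Finally, if $D^2\varphi$ charged $S^n$, then by homogeneity it would charge every nearby concentric sphere. This is impossible for a locally finite measure. $\square$

## 4. Mixed volumes

Put $d=n+1$. We use the following classical facts.

**(a)** The mixed volume $V(K_0,\dots,K_d)$ of compact convex sets in $\mathbb R^{d+1}$ is nonnegative, symmetric and linear in each argument. If $h_{K_0}$ is the support function of $K_0$, then
$$(d+1)\,V(K_0,\dots,K_d)=\int_{S^d}h_{K_0}\,dS_{K_1,\dots,K_d}.$$
Here $S_{K_1,\dots,K_d}$ is the polarization of the surface area measure $S_K$ [S, §5.1].

**(b)** The Alexandrov–Fenchel inequality [S, Theorem 7.3.1] states that
$$V(K,L,K_2,\dots,K_d)^2\ge V(K,K,K_2,\dots,K_d)\,V(L,L,K_2,\dots,K_d).$$

**(c)** The Monge–Ampère measure $\mathrm{MA}(u)(E)=|\partial u(E)|$ of a convex function on $\mathbb R^d$ is weakly continuous under locally uniform convergence [RT]. Its polarization $\mathrm{MA}(u_1,\dots,u_d)$ is therefore multilinear and weakly continuous. For smooth functions, its density is the mixed discriminant $\mathsf D(D^2u_1,\dots,D^2u_d)$.

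For $u\in\mathcal C$, define a homogeneous function on $\mathbb R^d\times\mathbb R$ by $\hat u(0,0)=0$ and
$$\hat u(x,t)=\begin{cases}t\,u(x/t)&\text{if }t>0,\\ \psi_u(x)+c_ut&\text{if }t<|x|.\end{cases}$$
The two open sets cover the complement of the origin, and the two formulas agree on their intersection. Each formula is convex. So $\hat u$ is convex on every segment avoiding the origin, and by continuity on all segments.

It follows that $\hat u$ is the support function of a compact convex set $K_u\subset\mathbb R^{d+1}$. The map $u\mapsto K_u$ respects sums and positive multiples.

**Lemma 4.1.** *Let $u_0,\dots,u_d\in\mathcal C$, with $c_{u_0}=0$. Then*
$$(d+1)\,V(K_{u_0},\dots,K_{u_d})=\int_{\mathbb B^d}u_0\;d\mathrm{MA}(u_1,\dots,u_d).$$

*Proof.* By polarization we may assume that $u_1=\dots=u_d=u$. The face of $K_u$ with outer normal $(x,t)$ is $\partial\hat u(x,t)$. We split the integral in (a) into three parts.

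At the pole $(0,-1)$, the integrand is $-c_{u_0}=0$.

If $x\ne0$ and $t<|x|$, the face is $\partial\psi_u(x)\times\{c_u\}$. The set $\partial\psi_u(x)$ lies in the boundary of the convex set $\partial\psi_u(0)\subset\mathbb R^d$. So these faces together are $\mathcal H^d$-null, and $S_{K_u}$ gives no mass to these directions.

If $t\ge|x|$, put $y=x/t\in\mathbb B^d$. The face is
$$\{(p,\,u(y)-\langle p,y\rangle):p\in\partial u(y)\}.$$
These faces lie in the upper boundary of $K_u$. There the projection to $\mathbb R^d$ is injective, and its Jacobian is the last coordinate $t$ of the unit normal. Hence $(x,t)\mapsto x/t$ pushes $t\,dS_{K_u}$ forward to $\mathrm{MA}(u)$. Since $\hat u_0(x,t)=t\,u_0(x/t)$, the formula follows. $\square$

## 5. The first Steklov eigenvalue

### 5.1. The form $S$ as a mixed volume

Let $g(x)=\frac12(1+|x|^2)$ in the ball and $g(x)=|x|$ outside. This is a $C^{1,1}$ element of $\mathcal C$ with $c_g=0$.

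Let $f\in\mathcal T$. Outside the ball, $D^2f$ annihilates $x$ and has norm $O(1/|x|)$. Thus $\pm D^2f\le C\,D^2g$ almost everywhere, and
$$g\pm\varepsilon f\in\mathcal C,\qquad c_{g\pm\varepsilon f}=0\qquad\text{for small }\varepsilon>0.\tag{5.1}$$

For small $\delta>0$, choose a smooth $\chi_\delta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1-\delta]$ and to $0$ on $[1,\infty)$. Set
$$b_\delta(x)=\int_0^{|x|}\!\!\int_0^s\chi_\delta(s')\,ds'\,ds.$$
Then $b_\delta$ is a smooth element of $\mathcal C$. It satisfies $0\le D^2b_\delta\le I$, and $D^2b_\delta=I$ on $\{|x|\le1-\delta\}$.

With $\varphi$ as in Lemma 3.1, define
$$B_\delta(u,v)=V(K_u,K_v,K_\varphi,\underbrace{K_{b_\delta},\dots,K_{b_\delta}}_{n-1}),\qquad u,v\in\mathcal C.$$
This extends to a symmetric bilinear form on $\mathcal C-\mathcal C$, which contains $\mathcal T$ by (5.1).

**Proposition 5.1.** *For every $f\in\mathcal T$,*
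$$\lim_{\delta\to0}B_\delta(f,f)=-\frac{S(f)}{n(n+1)(n+2)}.$$

*Proof.* Write $\varepsilon f=(g+\varepsilon f)-g$. Lemma 4.1 and multilinearity give
$$(n+2)\,B_\delta(f,f)=\int_{\mathbb B^{n+1}}f\;d\mathrm{MA}(f,\varphi,b_\delta,\dots,b_\delta).$$

Mollify $g+\varepsilon f$, $g$ and $\varphi$ with the same kernel, and pass to the limit using (c). Since $f$ and $b_\delta$ are smooth, we obtain the identity of measures
$$\mathrm{MA}(f,\varphi,b_\delta,\dots,b_\delta)=\mathsf D(D^2f,D^2\varphi,D^2b_\delta,\dots,D^2b_\delta).$$

By Lemma 3.1, the mass of $D^2\varphi$ in $\{1-\delta\le|x|\le1\}$ tends to $0$, while $D^2b_\delta$ stays bounded. In the limit we may therefore replace $D^2b_\delta$ by $I$ and $D^2\varphi$ by $M$. Finally, for a symmetric matrix $H$,
$$\mathsf D(H,N\otimes N,I,\dots,I)=\frac{\operatorname{tr}H-H(N,N)}{n(n+1)}.$$
The result follows from (2.3). $\square$

### 5.2. The index of $S$ is one

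**Lemma 5.2.** *The form $B_\delta$ is not positive definite on any two-dimensional subspace of $\mathcal T$.*

*Proof.* Such a subspace contains some $f\ne0$ with $B_\delta(f,g)=0$. Take $\varepsilon$ as in (5.1), and put
$$u_\pm=g\pm\varepsilon f,\qquad G=B_\delta(g,g)\geq 0,\qquad F=\varepsilon^2B_\delta(f,f).$$
Then $B_\delta(u_\pm,u_\pm)=G+F$ and $B_\delta(u_+,u_-)=G-F$. These numbers are nonnegative by (a), so (b) gives $G-F\ge G+F$. Thus $F\le0$. $\square$

*Proof of Theorem 1.2.* Suppose that a Lipschitz function $f$ satisfies $\int_{\partial\Sigma}f=0$ and $S(f)<0$. Since
$$S(\mathbf 1)=-|\partial\Sigma|<0,\qquad S(\mathbf 1,f)=-\int_{\partial\Sigma}f=0,$$
the form $S$ is negative definite on the plane spanned by $\mathbf 1$ and $f$.

By Lemma 2.2, $S$ is then negative definite on a two-dimensional subspace of $\mathcal T$. By Proposition 5.1, $B_\delta$ is positive definite on that subspace for small $\delta$. This contradicts Lemma 5.2. Equality for linear functions is (2.2). $\square$

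*Proof of Corollary 1.3.* The eigenvalue is the infimum of the Rayleigh quotient over Lipschitz functions $f$ on $\Gamma$ with mean zero. Apply Theorem 1.2 to the cone and to the homogeneous extension of $f$. In polar coordinates,
$$\frac1n\int_\Gamma\big(f^2+|\nabla^\Gamma f|^2\big)\ge\int_\Gamma f^2 .$$
That is, $\int_\Gamma|\nabla^\Gamma f|^2\ge(n-1)\int_\Gamma f^2$, with equality for linear functions. $\square$

## 6. Convex domains close to the ball

From now on, $\Sigma$ is the critical catenoid with axis $e_3$. We denote its position vector by $X$, its unit normal by $N$, and its conormal by $\nu$, which equals $X$ on $\partial\Sigma$. Note that $0\notin\Sigma$.

Let $T>0$ solve $T\tanh T=1$. The boundary of $\Sigma$ consists of two horizontal circles of radius $\rho=1/T$, at heights $\pm z$ with $z=1/\cosh T$ [D, §3]. Since $1.15<T<1.22$,
$$2<\frac{\rho^2}{z^2}=\frac1{T^2-1}<4.\tag{6.1}$$

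Let $L=\operatorname{div}_\Sigma\nabla^\Sigma+|A|^2$. For $i=1,2$, put $R_ix=x_ie_3-x_3e_i$ and $k_i=\langle R_iX,N\rangle$. The critical catenoid has nullity two [MNS, Proposition 6.15]; see also [D, Remark 1.2]. In other words, the solutions of
$$Lu=0\ \text{ on }\Sigma,\qquad \partial_\nu u=u\ \text{ on }\partial\Sigma\tag{6.2}$$
are exactly the linear combinations of $k_1$ and $k_2$.

Our domains will have support function $|x|-\varepsilon w+O(\varepsilon^2)$, with $w$ convex. For a homogeneous function $v$, set
$$\mathcal M(v)=\int_{\partial\Sigma}x\otimes\nabla v,\qquad \tau_i(v)=\mathcal M_{i3}(v)-\mathcal M_{3i}(v)=\int_{\partial\Sigma}\langle R_ix,\nabla v\rangle .$$
The torques $\tau_i$ are the obstructions to deforming $\Sigma$ along with the domain. The matrix $\mathcal M$ governs the change in the Steklov quotient of linear functions.

For $w_j=x_jx_3/|x|$, $j=1,2$, we have
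$$\tau_i(w_j)=\gamma\,\delta_{ij},\qquad\gamma=|\partial\Sigma|\,\big(\tfrac12\rho^2-z^2\big)>0.\tag{6.3}$$

### 6.1. The choice of the perturbation

**Lemma 6.1.** *Let $e=(3,0,-1)$. There is a homogeneous function $w$, smooth away from $0$, such that $D^2w(p)$ is positive definite on $p^\perp$ for every $p\in S^2$, and*
$$\tau_1(w)=\tau_2(w)=0,\qquad\mathcal M(w)(e,e)<0.$$

*Proof.* For $\beta,\phi\in(0,\pi/2)$, let
$$a_\pm=(z\cos\phi,\ \pm z\sin\phi,\ \rho\sin\beta).$$
At the boundary point with polar angle $\theta$ and height $\pm z$, we have
$$\langle a_+,x\rangle=\rho z\,\big(\cos(\theta-\phi)\pm\sin\beta\big).$$
Integrating over the two circles, and arguing in the same way for $a_-$, we get
$$m_\pm:=\int_{\partial\Sigma}x\,\operatorname{sgn}\langle a_\pm,x\rangle=8\rho\,\big(\rho\cos\beta\cos\phi,\ \pm\rho\cos\beta\sin\phi,\ z\beta\big).$$

The convex function $v=|\langle a_+,x\rangle|+|\langle a_-,x\rangle|$ has $\mathcal M(v)=m_+\otimes a_++m_-\otimes a_-$. The entries $\mathcal M_{23}$ and $\mathcal M_{32}$ vanish. The block with indices in $\{1,3\}$ is a positive multiple of
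$$(1,\lambda t)\otimes(1,t),\qquad\text{where}\quad \lambda=\frac{z^2}{\rho^2}\cdot\frac{\beta}{\sin\beta\cos\beta},\quad t=\frac{\rho\sin\beta}{z\cos\phi}.$$

By (6.1), we can choose $\beta$ to give $\lambda$ any value in $[\frac12,\infty)$. We can then choose $\phi$ to give $t$ any value in $[2,\infty)$. Take the two choices $(\lambda,t)=(\frac12,4)$ and $(\lambda,t)=(2,2)$. A positive combination $v_0$ of the two resulting functions has block
$$(1,2)\otimes(1,4)+(1,4)\otimes(1,2).$$
This block is symmetric, so $\tau_1(v_0)=\tau_2(v_0)=0$. Moreover,
$$\mathcal M(v_0)(e,e)=2(3-2)(3-4)=-2.$$

It remains to smooth $v_0$. Averaging over rotations close to the identity gives convex homogeneous functions $v_l\to v_0$ that are smooth away from $0$. Their gradients are bounded and converge wherever $v_0$ is differentiable, which excludes only finitely many points of $\partial\Sigma$. Hence $\mathcal M(v_l)\to\mathcal M(v_0)$.

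The matrix $\mathcal M(|x|)$ is symmetric. Fix $\delta>0$ with $\delta\,\mathcal M(|x|)(e,e)<1$. Since $\tau_j(v_l)\to0$, the function
$$w=v_l+\delta|x|-\gamma^{-1}\big(\tau_1(v_l)w_1+\tau_2(v_l)w_2\big)$$
has the required properties for large $l$. $\square$

### 6.2. Deforming the catenoid

For small $\varepsilon\in\mathbb R$, $s\in\mathbb R^2$ and $u\in C^{2,\alpha}(\Sigma)$, set
$$v=\varepsilon w+s_1w_1+s_2w_2,\qquad X_u=\frac{X+uN}{\sqrt{1+u^2}},\qquad Y=X_u-\nabla v(X_u).$$

The function $|x|-v$ is the support function of a smooth convex body $\Omega_v$. Its boundary point with outer normal $p\in S^2$ is $p-\nabla v(p)$. The radii of curvature at this point are the eigenvalues of $I-D^2v(p)$ on $p^\perp$.

On $\partial\Sigma$ we have $\langle X,N\rangle=0$, so $|X_u|=1$. Thus $Y$ maps $\partial\Sigma$ into $\partial\Omega_v$, and the outer normal of $\Omega_v$ at $Y$ is $X_u$.

**Proposition 6.2.** *For small $\varepsilon$, there are $u=O(\varepsilon)$ in $C^{2,\alpha}(\Sigma)$ and $s=O(\varepsilon^2)$ such that $Y$ is a free boundary minimal embedding into $\Omega_v$.*

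*Proof.* Let $H_Y$ and $N_Y$ be the mean curvature and the unit normal of $Y$. We look for zeros of the smooth map
$$\mathcal F(u,s,\varepsilon)=\big(H_Y,\ \langle N_Y,X_u\rangle|_{\partial\Sigma}\big)\in C^{0,\alpha}(\Sigma)\times C^{1,\alpha}(\partial\Sigma),$$
with $u$ restricted to be $L^2$-orthogonal to $k_1$ and $k_2$.

At the origin, the variation of $Y$ in the direction $(u,v)$ is $\dot Y=uN-\nabla v$. Its normal component is $u-q_v$, where $q_v=\langle\nabla v,N\rangle$. Since $D^2v(x)\,x=0$, along $\partial\Sigma$ we have
$$\langle\dot N_Y,X\rangle=-\langle N,\partial_\nu\dot Y\rangle=-\partial_\nu u.$$
With the appropriate sign convention for $H_Y$, it follows that
$$D\mathcal F(u,v)=\big(L(u-q_v),\ u-\partial_\nu u\big).$$

By the Fredholm alternative for (6.2), the map $u\mapsto D\mathcal F(u,0)$ is injective. Its range is the common kernel of the two functionals
$$\Lambda_i(f,h)=\int_\Sigma k_if+\int_{\partial\Sigma}k_ih .$$
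We claim that
$$\Lambda_i\big(D\mathcal F(u,v)\big)=\tau_i(v).\tag{6.4}$$

By Green's formula, the left side equals $\int_{\partial\Sigma}k_i(q_v-\partial_\nu q_v)$. Let $\mathbf t$ be the unit tangent of $\partial\Sigma$, and let a prime denote differentiation in arclength. The boundary is a line of curvature and $\Sigma$ is minimal, so for some function $\kappa$,
$$\mathbf t'=-X+\kappa N,\qquad \partial_\nu N=\kappa X.$$
Therefore $\partial_\nu q_v=\kappa v$ and $\langle R_iX,\mathbf t\rangle'=\kappa k_i$. Integrating by parts,
$$\int_{\partial\Sigma}k_i(q_v-\kappa v)=\int_{\partial\Sigma}\big(k_iq_v+\langle R_iX,\mathbf t\rangle\,v'\big)=\int_{\partial\Sigma}\langle R_iX,\nabla v\rangle .$$
This proves (6.4).

By (6.3) and (6.4), the differential of $\mathcal F$ with respect to $(u,s)$ is an isomorphism. The implicit function theorem provides a smooth curve $(u(\varepsilon),s(\varepsilon))$ of zeros through the origin. Differentiating at $\varepsilon=0$ and applying $\Lambda_i$ gives
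$$\tau_i(w)+\gamma\,\frac{ds_i}{d\varepsilon}(0)=0.$$
As $\tau_i(w)=0$, we obtain $s=O(\varepsilon^2)$.

The map $Y$ is an embedding because it is $C^1$-close to $X$. Its image is smooth by elliptic regularity. By the maximum principle, its interior lies in the interior of $\Omega_v$. $\square$

### 6.3. The eigenvalue drops below one

*Proof of Theorem 1.4.* Take $\varepsilon>0$ small. Let $\Omega=\Omega_v$ and $\Sigma_\varepsilon=Y(\Sigma)$ be given by Proposition 6.2. On $S^2$ we have $v=\varepsilon w+O(\varepsilon^2)$ in every $C^k$ norm. So $\Omega$ tends smoothly to $\mathbb B^3$, and $0<I-D^2v(p)<I$ on $p^\perp$. All principal curvatures of $\partial\Omega$ are therefore larger than $1$.

The function $\ell=\langle Y,e\rangle$ is harmonic on $\Sigma_\varepsilon$. The conormal of $\Sigma_\varepsilon$ is $X_u=Y+\nabla v(X_u)$. By Green's formula,
$$\int_{\Sigma_\varepsilon}|\nabla^{\Sigma_\varepsilon}\ell|^2-\int_{\partial\Sigma_\varepsilon}\ell^2=\int_{\partial\Sigma_\varepsilon}\langle Y,e\rangle\,\langle\nabla v(X_u),e\rangle=\varepsilon\,\mathcal M(w)(e,e)+O(\varepsilon^2).$$

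Since $\int_{\partial\Sigma}X=0$, the mean $\bar\ell$ of $\ell$ over $\partial\Sigma_\varepsilon$ is $O(\varepsilon)$. Subtracting it changes $\int_{\partial\Sigma_\varepsilon}\ell^2$ by $O(\varepsilon^2)$. By Lemma 6.1, for small $\varepsilon>0$ we conclude that
$$\int_{\Sigma_\varepsilon}|\nabla^{\Sigma_\varepsilon}\ell|^2<\int_{\partial\Sigma_\varepsilon}(\ell-\bar\ell)^2 .$$
Hence $\sigma_1(\Sigma_\varepsilon)<1$. $\square$

## References

[BH] F. Babaee and J. Huh, *A tropical approach to a generalized Hodge conjecture for positive currents*, Duke Math. J. 166 (2017).

[CG] O. Chodosh and M. Gianocca, preprint (2026), Theorems 1.1 and 3.6; quoted here from [Z, §1].

[CW] H. I. Choi and A.-N. Wang, *A first eigenvalue estimate for minimal hypersurfaces*, J. Differential Geom. 18 (1983).

[D] B. Devyver, *Index of the critical catenoid*, Geom. Dedicata 199 (2019).

[FL] A. Fraser and M. Li, *Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary*, J. Differential Geom. 96 (2014).

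[GH] A. Girouard and T. Hélière, *An elementary counterexample to Escobar's Steklov conjecture on the three-ball*, arXiv:2608.25214.

[I] I. Izmestiev, *The Colin de Verdière number and graphs of polytopes*, Israel J. Math. 178 (2010).

[MNS] D. Máximo, I. Nunes and G. Smith, *Free boundary minimal annuli in convex three-manifolds*, J. Differential Geom. 106 (2017).

[P] L. E. Payne, *Some isoperimetric inequalities for harmonic functions*, SIAM J. Math. Anal. 1 (1970).

[PZ] D. Parise and J. J. Zhu, *Uniqueness of free boundary minimal annuli*, arXiv:2609.17512.

[RT] J. Rauch and B. A. Taylor, *The Dirichlet problem for the multidimensional Monge–Ampère equation*, Rocky Mountain J. Math. 7 (1977).

[S] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, second edition, Cambridge University Press, 2014.

[SvH] Y. Shenfeld and R. van Handel, *The extremals of Minkowski's quadratic inequality*, Duke Math. J. 171 (2022).

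[Y] S.-T. Yau, *Problem section*, in Seminar on Differential Geometry, Ann. of Math. Stud. 102 (1982), Problem 100.

[Z] Y. Zhao, *A spinorial proof of rigidity for free boundary minimal annuli*, arXiv:2612.35483.
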